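\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title[Abundance for threefolds]{Abundance theorem for threefolds over imperfect fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\MO}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\kb}{\overline{k}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\red}{\operatorname{red}}

\begin{document}

\begin{abstract}
We prove the abundance conjecture for log canonical threefolds with rational boundary over an arbitrary field of characteristic $p>3$. The relative statement over a base of positive dimension is proved in every positive characteristic.
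\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The abundance conjecture predicts that a nef log canonical divisor is semi-ample. For complex threefolds this is a theorem of Miyaoka, Kawamata and Keel--Matsuki--McKernan. In positive characteristic, Tanaka proved it for surfaces over any field \cite[Theorem 1.1]{Tan}, and Posva extended this to semi-log canonical surfaces \cite{Pos}. For threefolds over a \emph{perfect} field of characteristic $p>3$, non-vanishing is due to Xu--Zhang, Witaszek and Xu (\cite{XZ}, \cite{Wit}, \cite{Xu24}), and Xu completed the cases of numerical dimension different from one \cite{Xu23}. The last case was treated recently by Bernasconi--Witaszek--Xu for $p>42$ \cite{BWX} and by OpenAI for $p>3$ (\cite{OAI1}, \cite{OAI2}). Here we prove the three-dimensional form of Tanaka's theorem, with no perfectness assumption.

\begin{thm}\label{main}
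Let $k$ be a field of characteristic $p>3$. Let $(X,\Delta)$ be a log canonical threefold over $k$, with $\Delta$ an effective $\Q$-divisor, and let $f:X\to S$ be a projective morphism to a scheme of finite type over $k$. If $K_X+\Delta$ is $f$-nef, then it is $f$-semi-ample.
\end{thm}

The theorem applies in particular to the generic fibre of a fibration of relative dimension three. It does not follow from the perfect case by base change, because $X\times_k\kb$ can be non-reduced and the pair induced on its normalisation need not be log canonical.

A part of the theorem holds in all positive characteristics.

\begin{thm}\label{allp}
The conclusion of Theorem \ref{main} holds for every $p>0$ in the following cases.
\begin{enumerate}
\item $\dim f(X)>0$.
\item $S=\Spec k$, and the numerical dimension of $K_X+\Delta$ equals its nef dimension (for example, $K_X+\Delta$ is big or numerically trivial).
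\end{enumerate}
\end{thm}

The other cases with $p=2,3$ are not settled here, and we do not treat real boundaries.

\subsection{Sketch of the proof}

Assume that $S=\Spec k$ and set $L:=K_X+\Delta$.

\subsubsection{What survives base change}
We first turn log canonicity into a property of $L$ alone. An induction with the Frobenius trace shows that the sections of $mL+G$, for fixed $G$, are spanned by rational functions of height $O(m)$ (Theorem \ref{trace}). This forces $L$ to be torsion on every subscheme on which it is numerically trivial (Theorem \ref{torsion}). That property passes to the normalisation $Y$ of $(X\times_k\kb)_{\red}$. It takes the place of abundance for semi-log canonical surfaces (Proposition \ref{glue}) and gives Theorem \ref{allp}.

\subsubsection{Nef dimension}
It remains to show that the nef dimension and the numerical dimension of $L$ agree. We run an $L$-trivial minimal model program over $\kb$; none is needed over $k$. In nef dimension two, we compare adjunction over $k$ with the geometry of a fibration over $\kb$. In nef dimension three, we reach a terminal threefold $Y'$ with $L\sim_\Q K_{Y'}+\Gamma$ and $K_{Y'}+tL$ nef. The divisor $\Gamma$ is effective, but its coefficients are arbitrary. Both $L$ and $K_{Y'}+tL$ have the torsion property, and Section \ref{s-max} shows that this is enough to conclude.

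\begin{rem}
Several ideas come from earlier work. The induction in Theorem \ref{trace} is modelled on the proofs of invariance of plurigenera by Siu and P\u{a}un, and on the use of the Frobenius trace by Patakfalvi and Ejiri; the degree estimate in it is Anderson's. The comparison of adjunction on $X$ and on $Y$ comes from \cite{Tan}. Lemma \ref{chern} follows Miyaoka, Langer and \cite{XZ}, and the count in Proposition \ref{nu2} is Kawamata's. Proposition \ref{nu1} follows the strategy of \cite{OAI1}: a tame cover, a count of jets in three cohomological degrees, vanishing of Laurent cohomology, and Cartier descent. Related counts appear in \cite{Du}. We need this proposition when the canonical divisor is not pseudo-effective, so we give a complete proof. The abundance theorems of \cite{Xu23}, \cite{BWX}, \cite{OAI1} and \cite{OAI2} are not used.
\end{rem}

\section{Preliminaries}

\subsection{Notation}

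All fields have characteristic $p>0$. A \emph{variety} is an integral separated scheme of finite type over a field. For a $\Q$-divisor $D$ on a normal variety $X$, we regard $H^0(X,D):=H^0(X,\lfloor D\rfloor)$ as a subset of the function field $K(X)$. A $\Q$-Cartier divisor and its pull-backs are often denoted by the same letter. We write $\nu(L)$ for the numerical dimension of a nef divisor $L$, and $T^N$ for the normalisation of $T$. Fujita's vanishing theorem is used for projective schemes over noetherian rings \cite[Theorem 1.5]{Klr}.

Let $L$ be a nef divisor on a normal projective variety $Y$ over an uncountable algebraically closed field. There is an almost holomorphic fibration $Y\dashrightarrow Z$, the \emph{nef reduction}, such that $L$ is numerically trivial on the general fibre and is positive on every non-contracted curve through a very general point \cite[Theorem 2.9]{CTX}. The \emph{nef dimension} is $n(L):=\dim Z$. Over other fields, we compute it on the normalised reduction of a base change.

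\subsection{Resolutions and base changes}

Quasi-projective threefolds over any field have projective log resolutions, and projective resolutions that are isomorphisms over the regular locus (\cite{CP}; see \cite[Section 2]{BMP} for projectivity). Separable field extensions preserve log resolutions, hence log canonicity. They preserve nefness, and semi-ampleness descends along them. So we may assume in Theorems \ref{main} and \ref{allp} that $k$ is uncountable and separably closed.

\begin{thm}[{\cite[Lemma 2.1, Theorem 2.5]{Tan}}]\label{basechange}
Let $V$ be a regular projective variety over a separably closed field $k$, and let $Y:=(V\times_k\kb)_{\red}^N$. Then $g:Y\to V$ is a universal homeomorphism, $Y$ is $\Q$-factorial, and $K_Y+E\sim g^*K_V$ for an effective divisor $E$.
\end{thm}

\begin{nota}\label{nota}
Let $(X,\Delta)$ be a quasi-projective log canonical threefold, and let $L:=K_X+\Delta$. We fix a projective resolution $V\to X$ that induces the minimal resolution at each point of codimension two. To construct it, blow up an ideal that induces these finitely many non-trivial minimal resolutions, normalise, and resolve without changing the regular locus. Write $K_V+\Delta_V=L$. The coefficients of $\Delta_V$ are at most one. By minimality, they are negative only along divisors over closed points of $X$.
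\end{nota}

\subsection{Some criteria for semi-ampleness}

Keel's theorem \cite[Theorem 0.2]{Keel} says that a nef divisor $L$ on a projective scheme is semi-ample if it is so on $\mathbb E(L)$, the union of the subvarieties on which it is not big. Semi-ampleness descends along surjections of proper schemes with geometrically connected fibres, by Stein factorisation and \cite[Lemma 1.4]{Keel}. In particular, nilpotents can be ignored. It also descends along surjections onto normal proper varieties \cite[Lemma 2.10]{Keel}.

\begin{dfn}
A $\Q$-Cartier divisor $L$ on a separated scheme of finite type over $k$ has \emph{property} (T) if $L|_Z$ is torsion for every closed subscheme $Z$, proper over $k$, on which $L$ is numerically trivial.
\end{dfn}

By taking images, we see that (T) is preserved by pull-backs and by algebraic extensions of $k$.

\begin{lem}\label{descent}
Let $g:W\to X$ be a proper surjective morphism of quasi-projective varieties with $X$ normal, and let $Z\subset X$ be a closed subscheme proper over $k$. If a $\Q$-Cartier divisor $L$ on $X$ is torsion on $g^{-1}(Z)$, then it is torsion on $Z$. In particular, {\rm (T)} descends along $g$.
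\end{lem}

\begin{proof}
By Stein factorisation, we may assume that $g$ is finite. Enlarging $W$, we may assume that it is the normalisation of $X$ in a normal field extension, with automorphism group $G$. The product of the conjugates of a trivialisation descends to $g^{-1}(Z)/G$. This scheme maps to $Z$ by a finite universal homeomorphism.
\end{proof}

\begin{lem}\label{fibrewise}
Let $Y$ be a projective scheme over an uncountable algebraically closed field, and let $L$ be a nef divisor with property {\rm (T)}.
\begin{enumerate}
\item Let $g:Y\to Z$ be a morphism to a projective scheme. If $L$ is numerically trivial on the fibres, then a multiple of $L$ is a pull-back from the Stein factorisation of $g$.
\item Assume that $Y$ is a normal variety and $n(L)\leq2$. Then the nef reduction has a birational model $g:Y_1\to Z$, with $Z$ smooth, such that $L\sim_\Q g^*L_Z$ for a nef divisor $L_Z$ with property {\rm (T)}. If $n(L)=\nu(L)$, then $L$ is semi-ample.
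\end{enumerate}
\end{lem}

\begin{proof}
(1) The divisor $L$ is torsion on the closed fibres. Every geometric fibre, together with $L$, is abstractly isomorphic to a closed fibre, since the field is uncountable. A line bundle that is semi-ample on all fibres is relatively semi-ample \cite[Theorem 1.1]{CT}, and (1) follows.

(2) Flatten the nef reduction and resolve the base. By flatness and nefness, $L$ is numerically trivial on every fibre. Normalise, and apply (1) and Lemma \ref{descent}. If $n(L)=\nu(L)$, then $L_Z$ is big. It is numerically trivial on $\mathbb E(L_Z)$ because $\dim Z\leq 2$, so Keel's theorem applies.
\end{proof}

\section{Torsion theorem for log canonical pairs}

In this section, $A$ is a finitely generated $k$-algebra and $X$ is a normal $k$-variety of any dimension, projective over $A$. Nefness is relative to $A$. For a finite set $S\subset K(X)$, let $\F_p[S]_m$ be the set of polynomials in $S$ of degree at most $m$ with coefficients in $\F_p$.

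\subsection{Arithmetically nef divisors}

\begin{dfn}
A nef $\Q$-Cartier divisor $L$ on $X$ is \emph{arithmetically nef} if, for every Cartier divisor $G$, there are a Cartier divisor $G'$ and a finite set $S\subset K(X)$ such that
\[
H^0(X,mL+G)\subset A\cdot\bigl(H^0(X,mL+G')\cap\F_p[S]_m\bigr)\quad\text{for all }m\geq1.
\]
The right hand side denotes the $A$-span.
\end{dfn}

Since $G$, $G'$ and $S$ can be enlarged, it is enough to check this for the multiples $m$ of a fixed integer, and with $\F_p[S]_{Cm}$ in place of $\F_p[S]_m$. Hence the notion is invariant under $\Q$-linear equivalence and positive rational multiples. The zero divisor is arithmetically nef.

\begin{lem}\label{functorial}
Let $A=k$. Let $g:Y\to X$ be a dominant $k$-morphism from a normal projective variety over a field $k'\supset k$. If $L$ is arithmetically nef, then so is $g^*L$. The converse holds if $k'=k$ and $g$ is birational.
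\end{lem}

\begin{proof}
We may assume that $L$ is Cartier. Given $G_Y$ on $Y$, let $\mathcal F$ be the direct image of $\MO_Y(G_Y)$ on $X\times_kk'$. Choose an effective ample divisor $G_1$ on $X$ such that $\mathcal F(G_1)$ is generated by sections $b_1,\dots,b_l\in K(Y)$. By Fujita vanishing, a sufficiently ample effective divisor $G_2$ satisfies
\[
H^0(Y,mL+G_Y+G_1+G_2)=\sum\nolimits_i k'\cdot b_i\,H^0(X,mL+G_2)
\]
for all $m\geq 0$. This gives the first assertion. For the converse, push $G'$ forward to $X$.
\end{proof}

\begin{thm}\label{trace}
Let $(X,\Delta)$ be log canonical, with $\Delta$ an effective $\Q$-divisor, and assume that it has a projective log resolution $\pi:V\to X$. Let $N$ be an arithmetically nef divisor on $X$. If $L:=K_X+\Delta+N$ is nef, then it is arithmetically nef.
\end{thm}

\begin{proof}
Fix a Cartier divisor $G_0$ on $X$, and $r>0$ with $rL$ and $rN$ Cartier. Choose a reduced simple normal crossing divisor $\Sigma$ with $K_V+\Sigma\geq\pi^*(K_X+\Delta)$. By Fujita vanishing for the ideal of the diagonal in $V\times_AV$, there is an ample divisor $P$ such that
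\begin{equation}\label{mult}
H^0(V,P_1)\otimes H^0(V,P_2)\to H^0(V,P_1+P_2)\ \text{ is surjective}
\end{equation}
whenever $P_1-P$ and $P_2-P$ are nef Cartier divisors. Choose a divisor $E$ on $V$ with $E-P$ nef and $E\geq b(N-L)$ for $0\leq b<r$. There are a divisor $E'$ on $X$ and a finite set $S$ with
\begin{equation}\label{nefpart}
H^0(V,mN+E)\subset A\cdot\bigl(H^0(X,mN+E')\cap\F_p[S]_m\bigr)\quad(m\geq1).
\end{equation}

These data are defined over a finitely generated subfield of $k$. Their stated properties descend by faithful flatness, and the inclusion to be proved for $G_0$ ascends. So we may assume that $k$ is finitely generated over $\F_p$, and that $A\subset K(X)$. The trace of Frobenius is then a $p^{-1}$-linear map $\Tr:K(X)\to K(X)$. For $q=p^e$ and every integral divisor $D$, it satisfies
\begin{equation}\label{trX}
\Tr^eH^0(X,(1-q)K_X+qD)\subset H^0(X,D).
\end{equation}

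\setcounter{step}{0}
\begin{step}\label{t1}
Let $G\geq\pi^*G_0$ be sufficiently ample on $V$, and set $U_i:=H^0(V,irL+G)$. Write $q-1=jr+b$ with $0\leq b<r$. Then, for $i\geq1$,
\[
U_i\subset\Tr^e\bigl(U_i^{\,q-j}\cdot U_{i-1}^{\,j}\cdot H^0(V,jrN+E)\bigr).
\]
\end{step}

\begin{proof}[Proof of Step \ref{t1}]
The map $F_*\MO_V((1-p)(K_V+\Sigma))\to\MO_V$ is surjective because $\Sigma$ has simple normal crossings. By Fujita vanishing, it is surjective on sections after any twist by $G+(\text{nef})$. We may assume that $G-P$ and $G-K_V-\Sigma$ are nef. Set $M_i:=irL+G$. By iteration,
\[
U_i=\Tr^eH^0(V,(1-q)(K_V+\Sigma)+qM_i).
\]
The divisor on the right is at most $(q-j)M_i+jM_{i-1}+jrN+E$. Now apply (\ref{mult}) repeatedly.
\end{proof}

\begin{step}\label{t2}
After enlarging $S$, the sets $R:=\F_p[S]$ and $R_s:=\F_p[S]_s$ have the following properties, for constants $c$ and $d$.
\begin{enumerate}
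\item Each $A$-module $U_i$ is generated by elements of $R$.
\item For each $q$, the $A^q$-module $A$ is generated by $A\cap R_{dq}$.
\item $\Tr^e(R_s)\subset R_{s/q+c}$.
\end{enumerate}
\end{step}

\begin{proof}[Proof of Step \ref{t2}]
For (1), add generators of the field $k$, and generators of the coordinate ring of an affine open subset of $V$ disjoint from $\Supp L\cup\Supp G$. For (2), add $t_1,\dots,t_d$ such that $A$ is a localisation of $\F_p[t_1,\dots,t_d]$. Since $R$ is finite over $R^p$, inverting one element gives $\Tr(R)\subset R$. A monomial of degree at most $s$ is of the form $u^pw$, where $\deg u\leq s/p$ and all exponents of $w$ are less than $p$. As $\Tr(u^pw)=u\Tr(w)$, we get $\Tr(R_s)\subset R_{s/p+c/2}$ for some $c$. Iteration gives (3).
\end{proof}

\begin{step}\label{t3}
Choose a Cartier divisor $G'\geq\pi_*G$ on $X$ with $G'-\pi_*G\geq E'+bK_X$ for $0\leq b<r$. Let $h_i$ be the least $s\geq 0$ such that
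\[
U_i\subset A\cdot\bigl(H^0(X,irL+G')\cap R_s\bigr).
\]
Then $h_i\leq h_{i-1}+r(1+c+d)$.
\end{step}

\begin{proof}[Proof of Step \ref{t3}]
Let $U_i$ be generated by elements of $R_{c_i}$; then $h_i\leq c_i$. In the product in Step \ref{t1}, use these generators for one factor $U_i$. Expand the remaining factors by the definitions of $h_i$ and $h_{i-1}$ and by (\ref{nefpart}). The resulting products are sections of
\[
q(irL+G')-(G'-\pi_*G)-jr(K_X+\Delta)+E'.
\]
This divisor is at most $(1-q)K_X+q(irL+G')$, since $\Delta\geq0$. The products have degree at most $(q-j)h_i+jh_{i-1}+c_i+q$. By Step \ref{t2} and (\ref{trX}),
\[
h_i\leq\frac{(q-j)h_i+jh_{i-1}+c_i}{q}+1+d+c.
\]
Let $q\to\infty$, so that $j/q\to1/r$.
\end{proof}

Thus $h_i=O(i)$. Since $H^0(X,irL+G_0)\subset U_i$, the theorem follows.
\end{proof}

\subsection{Numerically trivial subschemes}

\begin{thm}\label{torsion}
An arithmetically nef divisor has property {\rm (T)}.
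\end{thm}

\begin{proof}
Let $L$ be an arithmetically nef Cartier divisor, numerically trivial on a closed subscheme $Z_0\subset X$ proper over $k$. Choose $G$ such that $mL+G$ is globally generated for all $m\geq0$, and choose $G'\geq G$ and $S$ as in the definition. As above, we may assume that $k$ is finitely generated. If $k$ is finite, then $L|_{Z_0}$ is torsion. Otherwise $k$ is the function field of a normal projective $\F_p$-variety $B$ of positive dimension. We fix a polarisation of $B$ and use the associated heights \cite{Lang}.

By \cite{dJ}, a projective model of $X$ over $B$ has an alteration $\mathcal W$ that is smooth and projective over $\F_p$. Let $W$ be the inverse image of $X$, and let $Z\subset W\times_k\kb$ be the reduced inverse image of $Z_0$. By Lemma \ref{descent}, it is enough to show that $L|_Z$ is torsion.

Extend $L|_W$ and $G'|_W$ to divisors $\mathcal L$ and $\mathcal G$ on $\mathcal W$. Along the prime divisors disjoint from $W$, we take the coefficients of $\mathcal G$ to be zero, and those of $\mathcal L$ to be non-negative and at least the pole orders of the elements of $S$. Write $\mathfrak b(\cdot)$ for the base ideal of a complete linear system on $\mathcal W$. The definition gives
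\begin{equation}\label{base}
\mathfrak b(m\mathcal L+\mathcal G)\,\MO_W\supset\MO_W(G-G')\quad(m\geq 1).
\end{equation}
Set $\mathcal A:=K_{\mathcal W}+(\dim\mathcal W+1)\mathcal H$ with $\mathcal H$ very ample, and $\mathfrak b_m:=\mathfrak b(m\mathcal L+\mathcal A)$.

\setcounter{step}{0}
\begin{step}\label{u1}
There is a power $q>1$ of $p$ such that $\mathfrak b_{qm}\subset\mathfrak b_m^{[q]}$ for all $m\geq 1$. Moreover $\mathfrak b_m\MO_W=\MO_W$.
\end{step}

\begin{proof}[Proof of Step \ref{u1}]
Fix a divisor $\mathcal D$. For $q=p^e\gg0$, the sheaf
\[
\mathcal Hom(F^e_*\MO(\mathcal D),\MO(\mathcal A))=F^e_*\MO(K_{\mathcal W}-\mathcal D+q(\dim\mathcal W+1)\mathcal H)
\]
is $0$-regular by Serre vanishing, hence globally generated. So $F^e_*\MO(\mathcal D)$ is a subbundle of a direct sum of copies of $\MO(\mathcal A)$. Twist by $m\mathcal L$ and split the inclusion locally. Every section of $qm\mathcal L+\mathcal D$ is then locally of the form $\sum s_i^qe_i$, with $s_i\in H^0(\mathcal W,m\mathcal L+\mathcal A)$. Thus $\mathfrak b(qm\mathcal L+\mathcal D)\subset\mathfrak b_m^{[q]}$. The case $\mathcal D=\mathcal A$ is the first assertion. The case $\mathcal D=\mathcal G$ and (\ref{base}) show that the ideals $\mathfrak b_m^{[q]}\MO_W$ contain a fixed non-zero ideal for all $q\gg0$. Krull's intersection theorem gives the second assertion.
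\end{proof}

Let $x\in W(k')$ with $k'/k$ finite. By Step \ref{u1}, some section of $m\mathcal L+\mathcal A$ does not vanish at $x$. It pulls back to an effective divisor on the normalisation $B'$ of $B$ in $k'$, of degree
\begin{equation}\label{degree}
[k':k]\,(m\,h_{\mathcal L}(x)+h_{\mathcal A}(x)).
\end{equation}
Letting $m\to\infty$, we get $h_{\mathcal L}\geq0$ on $W(\kb)$.

\begin{step}\label{u2}
$L$ is torsion on each component $Z_i$ of $Z^N$.
\end{step}

\begin{proof}[Proof of Step \ref{u2}]
A multiple of $L|_{Z_i}$ is the pull-back of some $P\in\operatorname{Pic}^0(J)$ under the Albanese morphism $Z_i\to J$. The canonical height $\hat h_P$ is additive on $J(\kb)$ and is bounded below on the image of $Z_i$. Every point of $J$ is a sum of a bounded number of points of this image. So $\hat h_P$ is bounded below, hence zero. Write $P=t_y^*\Theta-\Theta$ with $\Theta$ symmetric and ample. Then $2\hat h_\Theta(y)=\hat h_P(y)=0$. The constant field is finite, so $y$ is torsion by Northcott's property.
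\end{proof}

Replace $L$ and $\mathcal L$ by a multiple, and fix trivialisations $\tau_i$ of $L|_{Z_i}$. Let $v$ be any extension to $\kb$ of the valuation of a prime divisor of $B$. A point $x\in W(\kb)$ extends to a point of $\mathcal W$ over the valuation ring. Hence $v$ is defined on the fibre at $x$ of every line bundle on $\mathcal W$. Set
\[
f_m(x):=\min\{v(s(x))\mid s\in H^0(\mathcal W,m\mathcal L+\mathcal A)\}.
\]
We have $f_{qm}\geq qf_m$ by Step \ref{u1}, and $f_m(x)=O(m)$ by (\ref{degree}). Thus $f_m(x)/m$ increases to a finite limit $f(x)$ as $m$ runs over the powers of $q$.

\begin{step}\label{u3}
The function $u_i(x):=f(x)-v(\tau_i(x))$ is constant on $Z_i(\kb)$.
\end{step}

\begin{proof}[Proof of Step \ref{u3}]
The function $u_i$ is the increasing limit of the functions
\[
u_{i,m}(x):=\tfrac1m\min\nolimits_s v\bigl((s/\tau_i^m)(x)\bigr),
\]
which are locally constant for the $v$-adic topology. The sections $s/\tau_i^m$ lie in the fixed finite-dimensional space $\Lambda:=H^0(Z_i,\mathcal A)$.

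Suppose that $u_i(y)>u_i(x)$. Then $u_i>u_i(x)$ on a $v$-adic neighbourhood of $y$. This neighbourhood is Zariski dense, so it contains a finite set $\Xi$ on which no non-zero element of $\Lambda$ vanishes identically. Evaluation at $x$ is a linear combination of evaluations at points of $\Xi$. Hence $u_{i,m}(x)\geq\min_\Xi u_{i,m}-C/m$, with $C$ independent of $m$. In the limit $u_i(x)\geq\min_\Xi u_i$, a contradiction.
\end{proof}

Form a graph whose vertices are the $Z_i$ and whose edges are the connected components of $Z^N\times_ZZ^N$. On an edge in $Z_i\times Z_j$, the ratio $\tau_i/\tau_j$ is a constant of valuation $u_j-u_i$. So the product of these constants around a loop has valuation zero for every $v$. It is therefore algebraic over $\F_p$, that is, a root of unity. After rescaling the $\tau_i$ and taking a power, all the ratios are one. The image of $(\tau_i)$ in the total space of $L|_Z$ then maps to $Z$ by a finite universal homeomorphism, and $L$ is trivial on it. Thus $L|_Z$ is torsion.
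\end{proof}

\section{Semi-ampleness on surfaces in a threefold}

In this section, $k$ is uncountable and separably closed, and $p$ is arbitrary.

\subsection{Normal surfaces}

We use the following criterion of Mumford and Ma\c{s}ek \cite[Proposition 3.1]{Tan}. An effective divisor $D=\sum d_jD_j$ on a smooth projective surface $S$ is semi-ample if $K_S\cdot D_j=D\cdot D_j=0$ for all $j$ and $D|_D$ is torsion.

\begin{prop}\label{surface}
Let $L$ be a nef divisor with property {\rm (T)} on a normal projective surface $S$ over $k$. If $L^2=0$ and $K_S\cdot L\leq0$, then $L$ is semi-ample.
\end{prop}

\begin{proof}
By resolution and Theorem \ref{basechange}, we may assume that $k=\kb$ and $S$ is smooth. The case $L\equiv0$ follows from (T), and the case $K_S\cdot L<0$ from Riemann--Roch \cite[Lemma 2.8]{Tan}. So let $L\not\equiv0$ and $K_S\cdot L=0$. We may contract all $L$-trivial $(-1)$-curves. Then $L$ is positive on every $K_S$-negative extremal ray, so $K_S+tL$ is nef for $t\gg0$. Hence $K_S^2\geq0$, and $K_S\equiv cL$ by the Hodge index theorem.

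If $\chi(\MO_S)>0$, then a multiple of $L$ is effective by Riemann--Roch, and the criterion applies by (T). Assume that $\chi(\MO_S)\leq0$. By Lemma \ref{fibrewise}(1), it suffices to show that $L$ is numerically semi-ample. If $c>0$, this holds because $K_S$ is semi-ample. If $c=0$, then $S$ is abelian, or it is (quasi-)hyperelliptic and has Picard number two and two fibrations \cite{BM}. The claim holds in both cases.

If $c<0$, then $S$ is a $\mathbb P^1$-bundle over an elliptic curve and $-K_S$ is nef. After a base change by an isogeny, there is a section $C$ with $C^2=0$. Then $L\sim_\Q aC+P$, where $a>0$ and $P$ is pulled back from the base. If $C|_C$ is torsion, then $C$ is semi-ample by the criterion. Otherwise the bundle splits, and there is a section $C'$ disjoint from $C$. Property (T) for $C'$ shows that $P$ is torsion, and (T) for $C$ then shows that $C|_C$ is torsion, a contradiction.
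\end{proof}

\subsection{Gluing}

Given a nef divisor $L$ on a threefold, we write $\langle D,D'\rangle:=D\cdot D'\cdot L$. If the threefold is projective and $\nu(L)\geq2$, then this form is negative semi-definite on $\{D\mid D\cdot L^2=0\}$, by the Hodge index theorem.

\begin{prop}\label{glue}
Let $V$ be a regular quasi-projective threefold over $k$, and let $L$ be a $\Q$-divisor with property {\rm (T)}. Let $Z\subset V$ be a closed subscheme, projective over $k$, on which $L$ is nef. Assume the following.
\begin{enumerate}
\item Each component of $Z$ is an $L$-trivial curve or a surface $T$ with $L^2\cdot T=0$.
\item The form $\langle\ ,\ \rangle$ is negative semi-definite on the span of these surfaces.
\item There is a $\Q$-divisor $\Delta_V\leq1$ with $\langle K_V+\Delta_V,T\rangle=0$ for all these $T$. Its components with negative coefficient are proper, and $L$ is numerically trivial on them.
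\end{enumerate}
Then $L|_Z$ is semi-ample.
\end{prop}

\begin{proof}
We may assume that $Z$ is reduced. Let $T_1,\dots,T_n$ be its components on which $L\not\equiv0$, and set $T_I:=\sum_{i\in I}T_i$ for a non-empty set $I$ of indices.

\setcounter{step}{0}
\begin{step}\label{g1}
Either $\langle K_V+T_I,T_i\rangle<0$ for some $i\in I$, or this number is zero for all $i\in I$.
\end{step}

\begin{proof}[Proof of Step \ref{g1}]
Let $\delta_i$ be the coefficient of $T_i$ in $\Delta_V$, and set $\Theta:=\sum_{i\in I}(1-\delta_i)T_i\geq0$. By (3), $\langle K_V+T_I,T_i\rangle\leq\langle\Theta,T_i\rangle$. If the left hand side is non-negative for all $i\in I$, then $\langle\Theta,\Theta\rangle\geq0$. By (2), all $\langle\Theta,T_i\rangle$ vanish.
\end{proof}

The case $I=\{i\}$ and adjunction give $K_{T_i^N}\cdot L\leq0$. By Proposition \ref{surface}, $L$ defines a fibration $g:T_i^N\to B_i$ onto a regular curve. Set $B_I:=\coprod_{i\in I}B_i$. Let $R_I$ be the equivalence relation on its closed points generated by the pairs $(g(x),g(y))$, where $x,y\in T_I^N$ have the same image in $V$.

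\begin{step}\label{g2}
The classes of $R_I$ have bounded cardinality.
\end{step}

\begin{proof}[Proof of Step \ref{g2}]
We use induction on $|I|$. Adding finitely many pairs does not affect the assertion. So we only need to consider the $L$-positive curves $C\subset V$ along which $T_I$ is singular. The curves of $T_I^N$ lying over them are the $g$-horizontal components of the conductor.

Let $\mu$ be the multiplicity of $T_I$ along such a curve $C$. Blowing up its generic point shows that the curves over $C$ have total degree at most $\mu$ over $C$, and that each has coefficient at least $\mu-1$ in the conductor. Let $c_i$ be the degree of the conductor on the generic fibre $F_i$ of $T_i^N\to B_i$. By adjunction, $\langle K_V+T_I,T_i\rangle$ is a positive multiple of $\deg K_{F_i}+c_i$, and $\deg K_{F_i}\geq-2$. By Step \ref{g1}, either some $c_i\leq1$, or all $c_i\leq2$.

If $c_i=0$, we can discard $i$. If $c_i=1$, then $T_i^N$ contains a single horizontal conductor curve, this curve is birational to $B_i$, and $\mu=2$ along its image. So a general point of $B_i$ is directly related to at most one other point, and boundedly many points of $B_i$ are directly related to a given point. The assertion follows from the one for $I\setminus\{i\}$.

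Assume now that all $c_i\leq2$. If $\mu\geq3$ along $C$, then each curve over $C$ is the only horizontal conductor curve on its surface $T_i^N$, and is birational to $B_i$. These $B_i$ are related only through the fibres over $C$, and we can discard them. Let $\widetilde C$ be the normalisation of the union of the remaining horizontal conductor curves. It has degree at most two over $B_I$ and over its image in $V$. The general fibres of these two maps are the orbits of involutions $\iota_1$ and $\iota_2$ of $\widetilde C$, taken to be the identity where the map is generically injective on points. It suffices to show that $\iota_1\iota_2$ has finite order.

Replace $L$ by a multiple that descends to $B_I$. Then both involutions lift naturally to the ample line bundle $L|_{\widetilde C}$. Pass to the normalised reduction over $\kb$, and let $\sigma$ be a power of $\iota_1\iota_2$ that preserves each component. On a component of positive genus, $\sigma$ has finite order because it preserves an ample line bundle. A unipotent automorphism of $\mathbb P^1$ has finite order too.

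There remains the case $\sigma(x)=\lambda x$ on $\mathbb P^1$. The lift of $\sigma$ acts on the fibres of $L$ at $0$ and $\infty$ by two scalars whose ratio is $\lambda^{\pm\deg L}$. Follow the point $0$ under the successive involutions making up $\sigma$. Consecutive points have the same image in $V$ or lie on the same fibre of $g$. By (T), a power of $L$ is trivial on the union of the images of these finitely many fibres in $V$. Each lifted involution preserves such a trivialisation, since the fibres of $g$ are connected. So the scalar at $0$ is a root of unity. The same holds at $\infty$, hence for $\lambda$.
\end{proof}

Pass to $\kb$. Let $B$ be the disjoint union of the reduced $B_i$ and of one point for each $L$-trivial component of $Z$. By Step \ref{g2}, the image of $Z^N\times_ZZ^N$ generates a finite set-theoretic equivalence relation on $B$. In positive characteristic such a relation has a finite geometric quotient $B\to\overline B$ \cite[Theorem 6]{Kol12}, and $\overline B$ is projective because it has dimension at most one. The image $Z'$ of $Z^N$ in $Z\times\overline B$ is universally homeomorphic to $Z$. By Lemma \ref{fibrewise}(1), a multiple of $L|_{Z'}$ descends to the Stein factorisation of $Z'\to\overline B$. There it is positive on every curve, hence ample.
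\end{proof}

\subsection{Cases valid in every characteristic}

\begin{proof}[Proof of Theorem \ref{allp}]
We may assume that $S$ is affine, and we use Notation \ref{nota}. By Theorems \ref{trace} and \ref{torsion}, $L$ has property (T).

(2) If $L$ is big, apply Proposition \ref{glue} to $\mathbb E(L)\subset V$ and use Keel's theorem. Otherwise apply Lemma \ref{fibrewise}(2) to $(V\times_k\kb)^N_{\red}$.

(1) By \cite[Theorem 1.1]{CT}, it suffices to show that $L$ is semi-ample on each fibre $X_s$. If $s$ is not closed, localise to make it a closed point over a purely transcendental extension of $k$. Then $X$ has dimension at most two, and we apply \cite[Theorem 1.1]{Tan}, or (T) for curves.

Let $s$ be closed. Take a function on $S$ that vanishes at $s$ but not identically on $f(X)$. Let $F$ be the part of its divisor on $V$ supported in $V_s$. Every prime divisor $T\subset V_s$ appears in $F$ and satisfies $\langle F,T\rangle\leq0$. By Zariski's lemma, the form is negative semi-definite on the span of these $T$. By Proposition \ref{glue} for $\mathbb E(L|_{V_s})$ and Keel's theorem, $L$ is semi-ample on $V_s$, hence on $X_s$.
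\end{proof}

\section{Divisors of maximal nef dimension}\label{s-max}

In this section, $V$ is a smooth projective threefold over an uncountable algebraically closed field $k$ of characteristic $p\geq3$, and $H$ is an ample divisor.

\subsection{An inequality for the second Chern class}

\begin{lem}\label{chern}
Let $M$ be a nef divisor with $n(M)=3$ and $M^3=K_V\cdot M^2=K_V^2\cdot M=0$. If $\nu(M)=1$, assume also that $K_V\cdot M\cdot H=0$. Then $c_2(V)\cdot M\geq0$. If $\nu(M)=1$, then $T_V$ is semistable with respect to $M\cdot H$.
\end{lem}

\begin{proof}
We may assume that $M$ is Cartier. Take slopes with respect to $\gamma=H_1\cdot H_2$, for ample $\Q$-divisors $H_i$, and set $\ell:=M\cdot\gamma+|K_V\cdot\gamma|$. The implied constants below depend only on $p$. Let $\mathcal F\subset T_V$ be the maximal destabilising subsheaf, of slope $\mu_1$. We claim that $\mu_1\leq O(\ell)$, and we may assume that $\mu_1>\ell$.

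First, $\mathcal F$ is closed under brackets and $p$-th powers. In rank one, the map $F^*\mathcal F\to T_V/\mathcal F$ vanishes for slope reasons. In rank two, $T_V/\mathcal F$ has slope $\mu_2<0$, so the bracket map $\wedge^2\mathcal F\to T_V/\mathcal F$ vanishes. Suppose that $F^*\mathcal F\to T_V/\mathcal F$ is non-zero, with kernel $\mathcal S$ and image $\mathcal Q$. Then $\mu(\mathcal S)-\mu(\mathcal Q)\geq2p\mu_1-2\mu_2$. Since $\mathcal F$ is semistable, the canonical connection does not preserve $\mathcal S$, and induces a non-zero map $\mathcal S\to\mathcal Q\otimes\Omega_V$. This contradicts $\mu_{\max}(\Omega_V)=-\mu_2$.

Let $Q:=V/\mathcal F$. In codimension one, $K_Q$ pulls back to $K_V-(p-1)c_1(\mathcal F)$, and $pM$ is the pull-back of a Cartier divisor $M_Q$. Let $C\subset Q$ be the image of a very general complete intersection curve of class proportional to $\gamma$. By bend and break \cite[Theorem II.5.8]{Kol96}, a very general point of $Q$ lies on a rational curve of $M_Q$-degree at most $6M_Q\cdot C/(-K_Q\cdot C)$. This degree is at least one because $n(M)=3$. Hence
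\[
((p-1)c_1(\mathcal F)-K_V)\cdot\gamma\leq6p\,M\cdot\gamma,
\]
which proves the claim.

It follows that $\mu_{\max}(\Omega_V)\leq O(\ell)$. Let $L_{\max}$ and $L_{\min}$ be the limits of the extremal slopes of $F^{e*}\Omega_V$ divided by $p^e$, and let $\mu:=\mu(\Omega_V)$. By \cite[Corollary 6.2]{Lan},
\[
L_{\max}\leq\mu_{\max}(\Omega_V)+\tfrac2p\max\{L_{\max},0\}.
\]
So $L_{\max}$ and $L_{\min}$ are $O(\ell)$. By \cite[Theorem 5.1]{Lan},
\[
(H_1^2\cdot H_2)\,\bigl((6c_2-2K_V^2)\cdot H_2\bigr)\geq-9(L_{\max}-\mu)(\mu-L_{\min})\geq-O(\ell^2).
\]
Take $H_1=M+\epsilon H$ and let $H_2\to M$. If $\nu(M)=1$, then $\ell\to0$ while $H_1^2\cdot M>0$, and both assertions follow. If $\nu(M)=2$, then the limit of $\ell$ is proportional to $\epsilon$, and $H_1^2\cdot M\geq2\epsilon M^2\cdot H$. Now let $\epsilon\to0$.
\end{proof}

\subsection{Numerical dimension two}

\begin{prop}\label{nu2}
Let $M$ be a nef divisor with property {\rm (T)} and $\nu(M)=2$. Assume the following.
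\begin{enumerate}
\item $K_V\cdot M^2=K_V^2\cdot M=0$, and $K_V\cdot M\cdot T=0$ for every prime divisor $T$ with $M^2\cdot T=0$.
\item There is an effective divisor $D$ with $M^2\cdot D=M\cdot D^2=0$ and $M\cdot D\cdot H>0$.
\end{enumerate}
Then $n(M)<3$.
\end{prop}

\begin{proof}
Suppose that $n(M)=3$, and let $m$ run over the multiples of a sufficiently divisible integer.

For fixed $G$, the number $h^2(V,mM+G)$ is bounded. Indeed, by Fujita vanishing it is at most $h^1(S,mM+G+S)$, for a fixed sufficiently ample smooth surface $S$. The divisor $M|_S$ is nef and big. By Kodaira's lemma and Fujita vanishing, the last number is at most $h^1(C,mM+G+S)$ for a fixed effective divisor $C$ on $S$ and $m\gg0$. This is bounded since $M|_C$ is nef.

By Proposition \ref{glue} with $\Delta_V=0$, the divisor $M|_D$ is semi-ample. It is not numerically trivial, so $h^0(D,mM)$ grows linearly. By Riemann--Roch, $\chi(D,mM)$ is constant. Hence $h^1(D,mM)$ grows at least linearly. So does $h^1(V,mM)$, because $h^2(V,mM-D)$ is bounded. Lemma \ref{chern} gives $\chi(V,mM)\geq\chi(\MO_V)$, and therefore $h^0(V,mM)$ is unbounded.

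A very general point thus lies on a component $T$ of a member of $|mM|$, and $M^2\cdot T=0$. By Proposition \ref{glue}, $M|_T$ is semi-ample. It is not big, so $T$ is covered by $M$-trivial curves. This contradicts $n(M)=3$.
\end{proof}

\subsection{Numerical dimension one}

\begin{prop}\label{nu1}
Let $D\neq0$ be an effective divisor on $V$ with $D|_D$ torsion. Assume that $K_V\sim_\Q B+B'$, where $\Supp B\subset\Supp D$ and $\Supp B'\cap\Supp D=\emptyset$. Then $n(D)<3$.
\end{prop}

\begin{proof}
Suppose that $n(D)=3$. Write $b(K_V-B-B')=\operatorname{div}(y)$, with $b=p^sb'$ and $p\nmid b'$. Adjoin a $b'$-th root of $y$, and resolve the singularities of the normalised cover. The cover is \'etale outside $D\cup B'$, so we may assume that $\omega_V^{p^s}$ is represented near $D$ by a divisor supported on $D$. By the Hodge index theorem, each connected component of $D$ is numerically proportional to $D$. So we may also assume that $D$ is connected and that its coefficients have no common factor. Then every non-zero section of a numerically trivial line bundle on $D$ is nowhere vanishing (Mumford's lemma; see \cite[Lemma 3.2]{Du}).

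The classes $D^2$ and $K_V\cdot D$ are numerically trivial, so Lemma \ref{chern} applies. Set $U:=V\setminus D$. For a vector bundle $E$, set $E^!:=E^\vee\otimes\omega_V$. The number $\chi_E:=\chi(E(jD)|_D)$ does not depend on $j$. We call $E$ \emph{admissible} if $H^0(U,E)$ and $H^0(U,E^!)$ are finite-dimensional.

\setcounter{step}{0}
\begin{step}\label{n1}
The bundles $\Omega^i_V$ and $\mathcal B:=F_*\MO_V/\MO_V$ are admissible.
\end{step}

\begin{proof}[Proof of Step \ref{n1}]
By Lemma \ref{chern}, each $\Omega^i_V$ is semistable of degree zero with respect to $D\cdot H$. Choose a maximal generically independent set in $H^0(U,\Omega^i_V)$. Let $N$ be the determinant of the saturated subsheaf it spans, so that $N\cdot D\cdot H\leq0$. The coordinates of any other section with respect to this set are ratios of sections of some $N+mD$. They are constant, since otherwise $V$ would be covered by surfaces on which $D$ is numerically trivial. For $\mathcal B$, use $\mathcal B\subset F_*\Omega^1_V$ and $\mathcal B^!\subset F_*\omega_V$.
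\end{proof}

We now set up the count of jets. Let $E$ be admissible, and set
\[
E(a,b]:=E(bD)/E(aD),\qquad H^i(j):=H^i(D,E(jD)|_D).
\]
The \v{C}ech complex of $E(a,b]$ is filtered by pole order, and its $j$-th graded piece has cohomology $H^*(j)$. Any finitely filtered complex of vector spaces is, up to filtered quasi-isomorphism, a direct sum of one-dimensional complexes and of complexes $k\xrightarrow{\sim}k$ going from a level $j$ to a level $j'<j$. The number of the latter, for given degrees and levels, is the rank of a differential of the spectral sequence. It does not depend on the interval $(a,b]$ containing $j$ and $j'$.

We call such a summand in degrees $0,1$ an \emph{arrow} of $E$ from $j$ to $j'$, of length $j-j'$. The remaining dimensions of $H^0(j)$ are counted as \emph{infinite} arrows from $j$ to $-\infty$. Thus the number of arrows from $j$ of length at least $w$ is the rank of $H^0(E(j-w,j])\to H^0(j)$. Let $n_E$ be the number of infinite arrows.

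Serre duality identifies $H^i(E(a,b])^*$ with $H^{2-i}(E^!(-b,-a])$. So the summands in degrees $1,2$ from $j$ to $j'$ correspond to the arrows of $E^!$ from $1-j'$ to $1-j$. Let $\pi_E(j)\geq0$ be the number of dimensions of $H^1(j)$ that occur in no two-dimensional summand.

An arrow from $j$ to $j'$ \emph{crosses} $m$ if $j>m\geq j'$. The number $\varphi_E(m)$ of such arrows is the limit of $h^0(E(m,b])$ as $b\to\infty$. Hence
\begin{equation}\label{finite}
\varphi_E(m)\leq h^0(U,E)+h^1(V,E(mD))<\infty.
\end{equation}
Set $\psi_E(m):=\varphi_E(m)-\varphi_{E^!}(-m)$. Counting the arrows of $E$ that start or end at $m$, and those of $E^!$ that start or end at $1-m$, we get
\begin{equation}\label{euler}
\psi_E(m-1)-\psi_E(m)=\chi_E+\pi_E(m).
\end{equation}

Let $r_0$ be the order of $D|_D$, and set $r_e:=p^er_0$. Let $\rho_e$ be the largest $w$ such that $r_eD$ is trivial on $wD$, and set $d_e:=r_e-\rho_e$. The kernel of $\operatorname{Pic}(wD)\to\operatorname{Pic}(D)$ is $p$-primary. So by Mumford's lemma, $\MO_V$ has exactly one arrow from each multiple $j$ of $r_0$, and no others. This arrow is infinite if $j=0$, and has length $\rho_e$ if $r_e\mid j$ and $r_{e+1}\nmid j$. By (\ref{finite}), each $\rho_e$ is finite and $d_e\to\infty$. Taking $p$-th powers gives $\rho_{e+1}\geq p\rho_e$, so $d_e/r_e$ is non-increasing.

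For $w\leq\rho_e$, the number of arrows of $E$ from $j$ of length at least $w$ is periodic in $j$ with period $r_e$. Therefore, for fixed $m$ and $l$ and for $e\gg0$,
\begin{equation}\label{long}
\varphi_E(m+lr_e)=\varphi_E(m)+\lambda_E(m,l,e).
\end{equation}
Here $\lambda_E(m,l,e)$ is the number of arrows that cross $m+lr_e$ and start above $m+lr_e+\rho_e$.

\begin{step}\label{n2}
We have $c_2(V)\cdot D=0$, and there is $\epsilon>0$ with $d_{e+1}\leq(1-\epsilon)r_e$ for $e\gg0$.
\end{step}

\begin{proof}[Proof of Step \ref{n2}]
We make two observations.

(a) Fix $C$ and $l$, and let $e\gg0$. Suppose that an arrow of $\MO_V$ starts at $j$ and ends at or below $lr_e+C$. Then either $j-lr_e$ is bounded above in terms of $C$, or $r_{e+1}\mid j$. Indeed, if $r_e\nmid j$, the arrow from $j-lr_e$ has the same length, and (\ref{finite}) applies. If $r_e\mid j$, $r_{e+1}\nmid j$ and $j>lr_e$, the arrow ends at or above $lr_e+d_e$.

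(b) Suppose that an arrow of $\omega_V$ starts at $j$ and crosses $m$, with $j-m$ large. Take the $p^s$-th power of the corresponding section of $\omega_V(m,j]$. We obtain an arrow of $\MO_V$ that starts at $p^sj+O(1)$ and ends at or below $p^sm+O(1)$.

By (b), $n_{\omega}$ is finite. Let $l\in\{-1,-2\}$. Since $p\geq3$, it follows from (a), (b) and (\ref{finite}) that the arrows counted by $\lambda_{\MO}(m,l,e)$ or $\lambda_\omega(m,l,e)$ start in a bounded range. For $e\gg0$ they are therefore infinite, and
\begin{equation}\label{neg}
\lambda_\MO(m,l,e)=1,\qquad\lambda_\omega(m,l,e)=n_\omega\qquad(l=-1,-2).
\end{equation}
We have $\chi_\MO=c_2(V)\cdot D/12\geq0$, so $\psi:=\psi_\MO$ is non-increasing by (\ref{euler}). By (\ref{long}) and (\ref{neg}), $\psi(-r_e)$ is bounded above and $\psi(r_e)$ is bounded below. Hence $\chi_\MO=0$, and $\psi(m)$ is constant for $m\ll0$ and for $m\gg0$.

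Fix $m\ll0$. The equality $\psi(m-r_e)=\psi(m)$ gives $\lambda_\omega(-m,1,e)=1$. By (b) and (a), for all $e\gg0$, some arrow of $\MO_V$ starts at a positive multiple of $r_{e+1}$ and ends at or below $r_e+O(1)$. So $\lambda_\MO(-1,2,e)\geq1$. The equality $\psi(2r_e-1)=\psi(r_e-1)$ and (\ref{neg}) now give $\lambda_\MO(-1,1,e)\geq1$. By (a), this arrow starts at a positive multiple of some $r_{e'}$ with $e'>e$, and has length $\rho_{e'}$. Thus $d_{e'}\leq r_e-1<r_{e'}/p$. The assertion follows because $d_e/r_e$ is non-increasing.
\end{proof}

\begin{step}\label{n3}
If $E$ is admissible and $\chi_E=0$, then $n_E<\infty$ and $\pi_E(j)=0$ for all $j$.
\end{step}

\begin{proof}[Proof of Step \ref{n3}]
Choose $C\geq 0$ such that all arrows crossing $0$ start at or below $C$. Suppose that an arrow from $j$ has length at least $\rho_e$. For $i\leq e$, let $y\in(0,r_i]$ be congruent to $j$ modulo $r_i$. By periodicity, some arrow from $y$ has length at least $\rho_i$. So $y\leq C$ or $y>\rho_i$. Hence, for $i$ above a fixed bound,
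\[
j\equiv x_i\pmod{r_i}\quad\text{with}\quad-d_i<x_i\leq C.
\]
By Step \ref{n2}, there is $i_0$, independent of $j$ and $e$, such that $|x_{i+1}-x_i|<r_i$ for $i_0\leq i<e$. Thus $x_e=x_{i_0}$, and $j$ lies at bounded distance from $r_e\Z$.

In particular $n_E<\infty$. The arrows counted by $\lambda_E(0,-1,e)$ start in $(-d_e,C]$, hence in a bounded range. So $\lambda_E(0,-1,e)=n_E$ for $e\gg0$. On the other hand, periodicity gives $n_E$ arrows from $r_{e+1}+O(1)$ of length at least $\rho_{e+1}$. They end at or below $d_{e+1}+O(1)\leq r_e$. So $\lambda_E(0,1,e)\geq n_E$, and $\varphi_E(-r_e)\leq\varphi_E(r_e)$. The same holds for $E^!$. Therefore $\psi_E(-r_e)\leq\psi_E(r_e)$, and (\ref{euler}) gives $\pi_E=0$.
\end{proof}

Let $\widehat V$ be the completion of $V$ along $D$, and set $\mathcal R:=\varinjlim_b\MO_{\widehat V}(bD)$. Then $H^i(E\otimes\mathcal R)=\varinjlim_b\varprojlim_aH^i(E(a,b])$.

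\begin{step}\label{n4}
For $E=\Omega^1_V$ and $E=\mathcal B$, the space $H^0(E\otimes\mathcal R)$ is finite-dimensional and $H^1(E\otimes\mathcal R)=0$.
\end{step}

\begin{proof}[Proof of Step \ref{n4}]
Step \ref{n2} gives $\chi_{\Omega^1}=0$ by Riemann--Roch, and $\chi_{\mathcal B}=(p-1)\chi_\MO=0$. So Step \ref{n3} applies, and $h^0(E\otimes\mathcal R)\leq n_E<\infty$. Given $b$, choose $b'\geq b$ such that all arrows crossing $b$ start at or below $b'$. Given $a<b$, choose $a'<a$ such that all summands in degrees $1,2$ starting in $(a,b]$ end above $a'$. Since $\pi_E=0$, the map $H^1(E(a',b])\to H^1(E(a,b'])$ vanishes on every summand. As $b'$ does not depend on $a$, the double limit is zero.
\end{proof}

\begin{step}\label{n5}
Every line bundle on $\widehat V$ is of the form $M_1^{\otimes p}(B_1)$, where $M_1$ is a line bundle and $B_1$ is a divisor supported on $D$.
\end{step}

\begin{proof}[Proof of Step \ref{n5}]
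Let $\mathcal Z$ be the sheaf of closed one-forms. The Cartier operator $\mathcal C$ gives an exact sequence $0\to\mathcal B\to\mathcal Z\to\Omega_V^1\to0$. By Step \ref{n4}, $H^1(\mathcal Z\otimes\mathcal R)=0$, and $\mathcal C:H^0(\mathcal Z\otimes\mathcal R)\to H^0(\Omega_V^1\otimes\mathcal R)$ is surjective. The source is contained in the finite-dimensional target, so they are equal. Thus $\mathcal C$ is a $p^{-1}$-linear bijection of this space, and $1-\mathcal C$ is surjective.

Let $(g_{\alpha\beta})$ be a cocycle of the line bundle. Write $d\log g_{\alpha\beta}=\eta_\alpha-\eta_\beta$ with $\eta_\alpha\in\mathcal Z\otimes\mathcal R$. The forms $(1-\mathcal C)\eta_\alpha$ glue. After subtracting a global form, we have $\mathcal C\eta_\alpha=\eta_\alpha$. By Cartier's theorem, $\eta_\alpha=d\log u_\alpha$, with $u_\alpha$ in the fraction field of the regular ring of a connected formal affine chart. As $\eta_\alpha$ has poles only on $D$, the order of $u_\alpha$ along every other prime divisor is divisible by $p$.

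Refine the cover and multiply by $p$-th powers, so that each $u_\alpha$ is a unit of $\mathcal R$ whose orders along the components of $D$ lie in $[0,p)$. Since $g_{\alpha\beta}u_\beta/u_\alpha$ has zero differential, it equals $h_{\alpha\beta}^p$ for some $h_{\alpha\beta}$. Hence these orders do not depend on $\alpha$, and they define $B_1$ up to sign. The $h_{\alpha\beta}$ are units of $\MO_{\widehat V}$, and they define $M_1$.
\end{proof}

The degree $M\mapsto M|_D\cdot H$ is a homomorphism $\operatorname{Pic}(\widehat V)\to\Z$. It vanishes on divisors supported on $D$ and is positive on $H$. By Step \ref{n5} its image is $p$-divisible, a contradiction.
\end{proof}

\section{Abundance theorem for log canonical threefolds}

In this section, $k$ is uncountable and separably closed of characteristic $p>3$, and $(X,\Delta)$ is a projective log canonical threefold with $L=K_X+\Delta$ nef. We use Notation \ref{nota}, and set
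\[
Y_V:=(V\times_k\kb)^N_{\red},\qquad Y_X:=(X\times_k\kb)^N_{\red}.
\]
By Theorem \ref{basechange}, $L\sim_\Q K_{Y_V}+\Delta_{Y_V}$, where the negative part of $\Delta_{Y_V}$ lies over closed points of $X$. Pushing forward gives $L\sim_\Q K_{Y_X}+\Delta_{Y_X}$ with $\Delta_{Y_X}\geq0$. By Theorem \ref{trace} and Lemma \ref{functorial}, $L$ is arithmetically nef on both varieties.

\subsection{Terminal models}

\begin{lem}\label{mmp}
Let $Y$ be $Y_V$ or $Y_X$. There are a birational morphism $W\to Y$ and a sequence of $L$-trivial steps $W\dashrightarrow Y'$ of a $K_W$-MMP, where $W$ and $Y'$ are projective, $\Q$-factorial and terminal and $K_W$ is nef over $Y$, such that one of the following holds.
\begin{enumerate}
\item $K_{Y'}+tL$ is nef for $t\gg0$.
\item There is a Mori fibre space $h:Y'\to Z'$ such that $L$ is $\Q$-linearly equivalent to a pull-back from $Z'$.
\end{enumerate}
\end{lem}

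\begin{proof}
Over $\kb$, the cone theorem, the contraction theorem and the existence of flips hold for threefolds (\cite{HX}, \cite{BW}, \cite{HW}), and sequences of terminal flips are finite. Let $W$ be a minimal model over $Y$ of a resolution. Each $K$-negative extremal ray contains a curve with $-K\cdot C\leq6$. So, if $K+tL$ is not nef for any $t$, some such ray is $L$-trivial. Contract it, flip if necessary, and repeat. The divisor $L$ descends under each contraction.
\end{proof}

Define $\Gamma_W$ by requiring $K_W+\Gamma_W$ to be the pull-back of $K_Y+\Delta_Y$, and let $\Gamma$ be its image on $Y'$. Then $L\sim_\Q K_{Y'}+\Gamma$. By the negativity lemma, $\Gamma\geq0$ if $Y=Y_X$, and $\Gamma_W$ is at least the pull-back of $\Delta_Y$ if $Y=Y_V$. Recall that terminal threefolds have isolated singularities.

\subsection{Nef dimension two}

\begin{prop}\label{nef2}
If $n(L)=2$, then $\nu(L)=2$.
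\end{prop}

\begin{proof}
Let $Y:=Y_V$, and take $Y\dashrightarrow Z$ and $L_Z$ as in Lemma \ref{fibrewise}(2). Suppose that $L_Z^2=0$. The surface $Z$ is not covered by $L_Z$-trivial curves. So Proposition \ref{surface} gives
\begin{equation}\label{KZ}
K_Z\cdot L_Z>0.
\end{equation}
The negative part of $\Delta_Y$ is vertical over $Z$ and lies in the kernel of $\langle\ ,\ \rangle$. The generic fibre is therefore a regular projective curve of arithmetic genus at most one. It is smooth because $p>3$ \cite[Corollary 1.8]{PW}.

\setcounter{step}{0}
\begin{step}\label{m1}
The generic fibre has genus zero.
\end{step}

\begin{proof}[Proof of Step \ref{m1}]
Suppose that it has genus one. Take a smooth model $g:Y_1\to Z$ dominating $Y$, and let $H$ be the pull-back of an ample divisor on $Y$. For a general very ample curve $C\subset Z$, the surface $g^{-1}(C)$ is integral and Gorenstein. Let $S$ be the minimal resolution of its normalisation. Then $K_{Y_1/Z}|_S$ is the sum of $K_{S/C}$ and an effective divisor. The divisor $K_{S/C}$ is pseudo-effective by the canonical bundle formula for elliptic surfaces \cite{BM}. So $K_{Y_1/Z}\cdot g^*C\cdot H\geq0$. Letting the ray of $C$ tend to that of $L_Z$, we get
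\[
g^*K_Z\cdot L\cdot H\leq K_{Y_1}\cdot L\cdot H=-\Delta_Y\cdot L\cdot H\leq0.
\]
This contradicts (\ref{KZ}).
\end{proof}

Thus $K_W+tL$ is never pseudo-effective, and Lemma \ref{mmp}(2) holds. Since the fibres of $h$ are $L$-trivial, $h$ is birationally equivalent to the nef reduction.

\begin{step}\label{m2}
$\langle K_{Y'},K_{Y'}\rangle\geq0$.
\end{step}

\begin{proof}[Proof of Step \ref{m2}]
Let $T\subset V$ be a prime divisor whose inverse image in $Y$ dominates $Z$, and let $\delta\leq1$ be its coefficient in $\Delta_V$. The divisor $L|_{T^N}$ is not semi-ample, since otherwise $L_Z$-trivial curves would cover $Z$. By Proposition \ref{surface} and adjunction on $V$,
\[
0<K_{T^N}\cdot L\leq\langle K_V+T,T\rangle\leq(1-\delta)\langle T,T\rangle.
\]
So $\langle T,T\rangle>0$. Hence the horizontal part $N$ of $\Delta_Y$ pairs non-negatively with every effective divisor. Pull $N$ back to $W$ and push it forward to a divisor $N'$ on $Y'$. By the projection formula, $N'$ has the same property.

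Write $\Gamma=N'+\Theta$. The divisor $\Theta$ is vertical, and is effective modulo the kernel of the form. Since $\rho(Y'/Z')=1$, it is numerically a pull-back from $Z'$, so $\langle\Theta,\Theta\rangle=0$. As $L$ lies in the kernel of the form,
\[
\langle K_{Y'},K_{Y'}\rangle=\langle\Gamma,\Gamma\rangle=\langle N',N'\rangle+2\langle N',\Theta\rangle\geq0.\qedhere
\]
\end{proof}

\begin{step}\label{m3}
$\langle K_{Y'},K_{Y'}\rangle+4K_{Z}\cdot L_Z\leq0$.
\end{step}

\begin{proof}[Proof of Step \ref{m3}]
Let $C\subset Z'$ be a general very ample curve, and let $S$ be the minimal resolution of the normalisation of the integral Gorenstein surface $h^{-1}(C)$. The divisor $P:=-K_{Y'/Z'}|_S$ is nef over $C$ and has degree two on the fibres. We have $-K_{S/C}\sim P+E$ with $E$ effective and vertical.

Write $S$ as an iterated blow-up of a $\mathbb P^1$-bundle. Let $m_i$ be the degrees of $P$ on the total exceptional divisors; then $0\leq m_i\leq2$. A direct computation gives
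\[
K_{S/C}\cdot P+\tfrac12P^2=\sum(m_i-\tfrac12m_i^2)\geq0.
\]
Hence $P^2\leq-2P\cdot E\leq0$, that is, $K_{Y'}^2\cdot h^*C+4K_{Z'}\cdot C\leq0$. Let the ray of $C$ tend to that of $L$, and note that $K_{Z'}\cdot L=K_Z\cdot L_Z$.
\end{proof}

Steps \ref{m2} and \ref{m3} contradict (\ref{KZ}).
\end{proof}

\subsection{Nef dimension three}

\begin{prop}\label{nef3}
If $n(L)=3$, then $L$ is big.
\end{prop}

\begin{proof}
Suppose that $L^3=0$. Apply Lemma \ref{mmp} to $Y_X$; case (1) holds. Choose $t>0$ such that $M:=K_{Y'}+tL$ and $M-L$ are nef. Then $n(M)=3$. By Lemma \ref{functorial}, $L$ is arithmetically nef on $Y'$. By Theorem \ref{trace} for $(Y',0)$ and $N=tL$, so is $M$. Hence both have property (T).

We have $(t+1)L\sim_\Q M+\Gamma$ with $\Gamma\geq0$, so
\[
0\leq M^3\leq(t+1)M^2\cdot L\leq(t+1)^2M\cdot L^2\leq(t+1)^3L^3=0.
\]
If $\Gamma\neq0$, set $D:=\Gamma$. If $\Gamma=0$, then $K_{Y'}\sim_\Q L$ is nef, and non-vanishing over $\kb$ \cite[Theorem 1.4]{Xu24} gives an effective $D\sim_\Q L$. In both cases $D\neq0$, and $D$ and $K_{Y'}$ are $\Q$-linear combinations of $L$ and $M$. So all triple intersection numbers of these four divisors vanish. Let $H$ be ample on $Y'$, and let $V'\to Y'$ be a resolution that is an isomorphism outside finitely many points.

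Assume that $\nu(L)=2$, so that $\nu(M)=2$. We claim that $M\cdot D\cdot H>0$. Otherwise $L\cdot D\cdot H=0$ as well, since $M-L$ is nef, and hence $D^2\cdot H=0$. As $L^2\cdot H>0$, the Hodge index theorem gives $D\equiv0$, which is absurd. Next, let $T\subset V'$ be a prime divisor with $M^2\cdot T=0$. Then $L\cdot M\cdot T=0$, so $K_{V'}\cdot M\cdot T=0$. Proposition \ref{nu2} on $V'$ now contradicts $n(M)=3$.

Assume that $\nu(L)=1$. Then $M\cdot L\cdot H=0$, so $M$ and $D$ are numerically proportional to $L$ by the Hodge index theorem. In particular, $L$ and $M$ are numerically trivial on $D$. By (T), they are torsion on $D$, and so is $D$ itself. Choose $c\in\Q$ with $P:=K_{Y'}-cD\equiv0$. Then $P|_D$ is torsion.

We show that $P\sim_\Q0$. Otherwise the multiples of some multiple of $P$ are dense in a non-zero abelian subvariety of $\operatorname{Pic}^0(V')$. Its members are trivial on the normalised components of the pull-back of $D$. The dual morphism $a:V'\to J$ to an abelian variety is non-constant and contracts these components. By the Hodge index theorem, $D$ is numerically proportional to the pull-back of an ample divisor on $J$. This gives $n(L)=1$, a contradiction.

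Thus $K_{V'}$ is $\Q$-linearly equivalent to $cD$ plus a divisor lying over finitely many points of $Y'$. The fibre over each point is contained in the pull-back of $D$ or is disjoint from it. Proposition \ref{nu1} contradicts $n(L)=3$.
\end{proof}

\subsection{Abundance theorem}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{allp}(1), we may assume that $S=\Spec k$, with $k$ uncountable and separably closed. We have $n(L)=\nu(L)$. This follows from Lemma \ref{fibrewise}(2) if $n(L)\leq1$, and from Propositions \ref{nef2} and \ref{nef3} otherwise. By Theorem \ref{allp}(2), $L$ is semi-ample.
\end{proof}

\begin{thebibliography}{OAI2}

\bibitem[BWX]{BWX} F. Bernasconi, J. Witaszek, Z. Xu, \emph{Abundance for threefolds in positive characteristic}, arXiv:2610.10439.

\bibitem[BMP+]{BMP} B. Bhatt, L. Ma, Zs. Patakfalvi, K. Schwede, K. Tucker, J. Waldron, J. Witaszek, \emph{Globally $+$-regular varieties and the minimal model program for threefolds in mixed characteristic}, Publ. Math. IH\'ES \textbf{138} (2023).

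\bibitem[BW]{BW} C. Birkar, J. Waldron, \emph{Existence of Mori fibre spaces for 3-folds in char $p$}, Adv. Math. \textbf{313} (2017).

\bibitem[BM]{BM} E. Bombieri, D. Mumford, \emph{Enriques' classification of surfaces in char.\ $p$, II}, in: Complex analysis and algebraic geometry, 1977.

\bibitem[CT]{CT} P. Cascini, H. Tanaka, \emph{Relative semi-ampleness in positive characteristic}, Proc. Lond. Math. Soc. \textbf{121} (2020).

\bibitem[CTX]{CTX} P. Cascini, H. Tanaka, C. Xu, \emph{On base point freeness in positive characteristic}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{48} (2015).

\bibitem[CP]{CP} V. Cossart, O. Piltant, \emph{Resolution of singularities of arithmetical threefolds}, J. Algebra \textbf{529} (2019).

\bibitem[dJ]{dJ} A. J. de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES \textbf{83} (1996).

\bibitem[Du]{Du} X. Du, \emph{Negative powers of nef line bundles and threefold abundance}, arXiv:2612.03310.

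\bibitem[HW]{HW} C. Hacon, J. Witaszek, \emph{The minimal model program for threefolds in characteristic 5}, Duke Math. J. \textbf{171} (2022).

\bibitem[HX]{HX} C. Hacon, C. Xu, \emph{On the three dimensional minimal model program in positive characteristic}, J. Amer. Math. Soc. \textbf{28} (2015).

\bibitem[Kee]{Keel} S. Keel, \emph{Basepoint freeness for nef and big line bundles in positive characteristic}, Ann. of Math. \textbf{149} (1999).

\bibitem[Klr]{Klr} D. Keeler, \emph{Ample filters of invertible sheaves}, J. Algebra \textbf{259} (2003).

\bibitem[Kol96]{Kol96} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[Kol12]{Kol12} J. Koll\'ar, \emph{Quotients by finite equivalence relations}, in: Current developments in algebraic geometry, MSRI Publ. \textbf{59}, 2012.

\bibitem[Lan83]{Lang} S. Lang, \emph{Fundamentals of Diophantine geometry}, Springer, 1983.

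\bibitem[Lan04]{Lan} A. Langer, \emph{Semistable sheaves in positive characteristic}, Ann. of Math. \textbf{159} (2004).

\bibitem[OAI1]{OAI1} OpenAI, \emph{Abundance in numerical dimension one for terminal threefolds in positive characteristic}, preprint, 24 September 2026.

\bibitem[OAI2]{OAI2} OpenAI, \emph{Log abundance in numerical dimension one for threefolds in positive characteristic}, preprint, 5 October 2026.

\bibitem[PW]{PW} Zs. Patakfalvi, J. Waldron, \emph{Singularities of general fibers and the LMMP}, Amer. J. Math. \textbf{144} (2022).

\bibitem[Pos]{Pos} Q. Posva, \emph{Abundance for slc surfaces over arbitrary fields}, arXiv:2110.10543.

\bibitem[Tan]{Tan} H. Tanaka, \emph{Abundance theorem for surfaces over imperfect fields}, Math. Z. \textbf{295} (2020), arXiv:1502.01383.

\bibitem[Wit]{Wit} J. Witaszek, \emph{On the canonical bundle formula and log abundance in positive characteristic}, Math. Ann. \textbf{381} (2021).

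\bibitem[XZ]{XZ} C. Xu, L. Zhang, \emph{Nonvanishing for 3-folds in characteristic $p>5$}, Duke Math. J. \textbf{168} (2019).

\bibitem[Xu23]{Xu23} Z. Xu, \emph{Abundance for threefolds in positive characteristic when $\nu=2$}, preprint, 2023.

\bibitem[Xu24]{Xu24} Z. Xu, \emph{Note on the three-dimensional log canonical abundance in characteristic $>3$}, Nagoya Math. J. (2024), arXiv:2212.04039.

\end{thebibliography}

\end{document}
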